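\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}

\title{Forms over power series rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 We study zeros of forms over rings of power series in any number of
 variables, and prove a theorem of Tsen--Lang type, with a bound
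 polynomial in the degree, for forms of large rank outside a curve.
 As an application we show that every smooth hypersurface of low degree
 in a projective space over a smooth affinoid space has a meromorphic
 section, when the ground field is algebraically closed or $C_j$.
\end{abstract}

\section{Introduction}

Let $k$ be a $C_j$ field, so that every form of degree $d$ over $k$ in
more than $d^j$ variables has a nontrivial zero. Let
$A=k[[z_1,\dots,z_r]]$ with $r\ge 2$, and let $K=k((z_1,\dots,z_r))$ be
its fraction field. For a form $f\in A[x_1,\dots,x_n]$ of degree
$d\ge 2$ and a prime $\fp$ of $A$, the rank of $f$ at $\fp$ in the sense
of Birch \cite{Bi} is
\[
 \rk_\fp(f)=n-\dim\{x\in\Aff^n_{\kappa(\fp)} :
 \partial_1f(x)=\dots=\partial_nf(x)=0\}.
\]

Our main result is the following.

\begin{theorem}
 \label{thm:main}
 Put $e=r$ if the characteristic of $k$ is zero or greater than $rd$, and
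 $e=r(d-1)$ otherwise. Suppose that
 \[
  \rk_\fp(f)\ \ge\ \sigma:=\binom{ed+r-1}{r-1}(d^{\,r+j}+1)
 \]
 for every prime $\fp$ with $\dim A/\fp\ge 2$. Then $f$ has a nontrivial
 zero in $A^n$.
\end{theorem}

Nothing is assumed at the closed point, where $f$ may vanish to any
order. By the singular locus of the hypersurface $X\subset\PP^{n-1}_A$
defined by $f$ we mean the common zero locus of $f$ and of its
derivatives in all the variables $x$ and $z$.

\begin{corollary}
 \label{cor:main}
 If the image in $\Spec A$ of the singular locus of $X$ has dimension at
 most one and $n>\sigma+r$, then $X(K)\neq\emptyset$.
\end{corollary}

For $k$ algebraically closed of characteristic zero, $\sigma$ is a
polynomial in $d$ of degree $2r-1$. It is a long-standing question
whether $K$ is $C_{r+j}$. We do not settle that question in full: our
exponent is larger than $r+j$, and we need a hypothesis on the rank.
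What we obtain is a polynomial bound in every dimension. We know of no
earlier published bound of this kind for $r\ge3$, even for hypersurfaces
which are nonsingular away from the closed fiber. The exponent cannot be
smaller than $r$ (Proposition \ref{prop:lower}).
\\

By the theorems of Tsen, Lang \cite{La} and Nagata \cite{Na}, the field
$k(z_1,\dots,z_r)$ is $C_{r+j}$. Greenberg \cite{Gr} deduced that
$k((z))$ is $C_{j+1}$. One replaces the coefficients of $f$ by
polynomials, finds a zero, and divides it by a power of $z$ to make it
primitive. Primitive zeros modulo all powers of $z$ then give a true
zero.

For $r\ge2$ the division is impossible. The coordinates of the zero
generate an ideal which need not be principal, and which may become
deeper as the approximation of $f$ improves. Greenberg's linear estimate
for approximate solutions also fails in several variables \cite{Ro}.
Nor can we expect to make $f$ algebraic by a change of coordinates,
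since the fibers of $X$ have moduli.

Choi, Dai, Lam and Reznick \cite{CDLR} treated diagonal forms over
$\mathbb{C}((z_1,z_2))$ by the Weierstrass preparation theorem. This
uses the fact that a unit in a coefficient can be absorbed into the
corresponding variable. For further results on quadratic forms see
\cite{COP} and \cite{Hu}. Brauer's method \cite{Br} passes from diagonal
forms to arbitrary ones, but its bounds are doubly exponential in $d$,
even in the refined version of Wooley \cite{Wo}.
\\

We apply the theorem of Lang and Nagata to the space of maps
$\PP^{r-1}\to X$ rather than to $X$. We first restrict to a linear
subspace on which the derivatives of $f$ generate all forms of a certain
degree on $\PP^{r-1}$. In this subspace we find an approximate map, whose
coefficients generate an ideal $J$ that we do not control. Only then do
we choose a point of $\PP^{r-1}$, with coordinates adapted to a high
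power of $J$. Its image deforms to an exact zero, and the precision
needed for this does not depend on $J$. The model for this argument is
the use of very free rational curves to remove obstructions to
deforming a morphism \cite{KMM}.

The proof works for other complete rings. As an application we obtain
meromorphic sections of smooth hypersurfaces over affinoid spaces of any
dimension, with no hypothesis on their reduction
(Theorem \ref{thm:affinoid}).

\subsection{Conventions and notations}

Complete rings are assumed to be separated. We write $\partial_af$ for
$\partial f/\partial x_a$. The rank $\rk_\fp(f)$ is defined as above over
any ring. It is lower semicontinuous in $\fp$, because the fiber
dimension of a projective morphism is upper semicontinuous. Over a field
we write $\rk(f)$. The empty scheme has dimension $-1$.

We use the following facts about a $C_i$ field $F$.
\begin{itemize}
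 \item Any $M$ forms of the same degree $d$ over $F$ in more than $Md^i$
       variables have a nontrivial common zero (\cite{La}, \cite{Na}).
 \item An extension of $F$ of transcendence degree at most $b$ is
       $C_{i+b}$ (\cite{La}, \cite{Na}).
 \item The field $F((z))$ is $C_{i+1}$ (\cite{Gr}).
\end{itemize}

\section{Deformation of approximate zeros}

This section contains the general result from which both
Theorem \ref{thm:main} and Theorem \ref{thm:affinoid} are derived.

\subsection{Definitions and Statements}

In this section $A$ is any integral domain which is complete with respect
to a nonzero finitely generated ideal $\fa$. In particular $\fa$ is
contained in the Jacobson radical. Let $A_0\subset A$ be a subring and
let $m,i\ge0$ be integers. Consider the following conditions.
\begin{enumerate}
 \item[(A1)] The scheme $U=\Spec A\setminus V(\fa)$ is noetherian of
       dimension at most $m$.
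 \item[(A2)] The subring $A_0$ is $\fa$-adically dense, and its fraction
       field is $C_i$.
 \item[(A3)] If $J\neq0$ is an ideal of $A$ generated by finitely many
       elements of $A_0$, there are integers $\nu_0\ge w_0\ge1$ and
       elements $y_0,\dots,y_m\in J^{w_0}$ such that
       \[
        J^\nu=(y_0,\dots,y_m)J^{\nu-w_0}\qquad(\nu\ge\nu_0).
       \]
\end{enumerate}
Fix $d\ge2$, and choose an integer $e$ in one of two ways:
\begin{enumerate}
 \item[(a)] $e=m+1$, provided that every residue characteristic of $U$
       is zero or greater than $(m+1)d$;
 \item[(b)] $e=(m+1)(d-1)$, in any characteristic.
\end{enumerate}

\begin{theorem}
 \label{thm:general}
 Assume {\rm(A1)}, {\rm(A2)} and {\rm(A3)}. Let
 $f\in A[x_1,\dots,x_n]$ be a form of degree $d$ such that
 \[
  \rk_\fp(f)\ \ge\ \sigma:=\binom{ed+m}{m}(d^i+1)
  \qquad\mbox{for all }\fp\in U.
 \]
 Then there is $x'\in A^n$ with $f(x')=0$ and $\partial_af(x')\ne0$ for
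 some $a$.
\end{theorem}

Since $d\ge2$, such a zero is nontrivial.

For the proof put
\[
 e'=e-m-1,\qquad D=e(d-1)+e'=ed-m-1,
\]
\[
 M=\binom{ed+m}{m},\qquad M'=\binom{D+m}{m}.
\]
Pascal's rule gives $M\ge M'+m$.

Let $\kappa$ be a field and $f$ a form of degree $d$ in $n$ variables
over $\kappa$. Denote by $S_\nu$ the space of forms of degree $\nu$ in
variables $u_0,\dots,u_m$. Thus $\dim S_{ed}=M$ and $\dim S_D=M'$.
Let $V=S_e^{\oplus n}$. For $c\in V$ consider the linear map
\[
 \mu_c: S_{e'}^{\oplus n}\to S_D,\qquad
 (h_1,\dots,h_n)\mapsto\sum_a h_a\,\partial_af(c).
\]
We say that $c$ is \emph{free} if $\mu_c$ is surjective. We do not
require $f(c)=0$.

\begin{proposition}
 \label{prop:codim}
 In case {\rm(a)} suppose that the characteristic of $\kappa$ is zero or
 greater than $(m+1)d$. Then, in either case, the elements of $V$ which
 are not free form a closed cone of codimension at least
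 $\rk(f)-M'+1$.
\end{proposition}

\begin{remark}
 Multiplication maps of this kind govern linear spaces and Veronese
 varieties on a general hypersurface (\cite{HL}, \cite{St}). The
 principle that a form of high rank has well-behaved spaces of maps is
 developed in \cite{KZ}. Here we need the explicit estimate, and we need
 surjectivity in the degree $ed-m-1$, which is smaller than the degree
 of $f(c)$.
\end{remark}

The proof of Theorem \ref{thm:general} has three steps.
\begin{description}
 \item[Step 1:] Find a large linear space whose nonzero elements are
       free at every point of $U$.
 \item[Step 2:] Construct from it an approximate zero with a large
       Jacobian ideal.
 \item[Step 3:] Deform the approximate zero to an exact one.
\end{description}

\subsection{Proof of Proposition \ref{prop:codim}}

We may assume that $\kappa$ is algebraically closed. The locus in
question is defined by the $M'\times M'$ minors of $\mu_c$, so it is a
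closed cone. It is the union of the closed cones
\[
 W_\alpha=\{c\in V:\alpha\circ\mu_c=0\},
\]
where $[\alpha]$ runs over the projective space $\PP^{M'-1}$ of nonzero
linear forms on $S_D$. Hence it is enough to show that every $W_\alpha$
has codimension at least $\rk(f)$.

The function $[\alpha]\mapsto\dim W_\alpha$ is upper semicontinuous, and
it is invariant under linear changes of the variables $u$. The set where
it is maximal is therefore a nonempty closed subset of $\PP^{M'-1}$,
stable under $\mathrm{GL}_{m+1}$. Take a Borel subgroup which contains
the diagonal torus and the substitutions $u_0\mapsto u_0+u_l$ for
$1\le l\le m$. By Borel's fixed point theorem it suffices to treat a
point $[\alpha]$ fixed by this subgroup. Distinct monomials have distinct
weights, so we may suppose that $\alpha$ takes the coefficient of one
monomial $u^\gamma$ with $|\gamma|=D$.

We claim that there is a monomial $u^\beta$ of degree $e$ such that
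$u^{(d-1)\beta}$ divides $u^\gamma$.

In case (b) this follows from
\[
 \sum_{l=0}^m\Big\lfloor\frac{\gamma_l}{d-1}\Big\rfloor
 \ \ge\ \frac{D-(m+1)(d-2)}{d-1}=e.
\]
In case (a) suppose that $\gamma_l>0$ for some $l\ge1$. The monomial
$u^\gamma u_0/u_l$ lies in $\ker\alpha$. After the substitution
$u_0\mapsto u_0+u_l$ it contains $u^\gamma$ with coefficient
$\gamma_0+1$. This is nonzero in $\kappa$, because
$1\le\gamma_0+1\le D$. But $\ker\alpha$ is stable under the
substitution, a contradiction. Thus
$u^\gamma=u_0^D=u_0^{e(d-1)}$, and we take $u^\beta=u_0^e$.

Now let $\Lambda\subset V$ be the subspace of the elements
$c=u^\beta v$ with $v\in\kappa^n$, and let
$h=u^{\gamma-(d-1)\beta}\in S_{e'}$. For such $c$ we have
\[
 \alpha(h\,\partial_af(c))=\partial_af(v).
\]
So $W_\alpha\cap\Lambda$ has codimension at least $\rk(f)$ in $\Lambda$.
Every irreducible component of the cone $W_\alpha$ meets $\Lambda$ at
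the origin, whence
\[
 \dim(W_\alpha\cap\Lambda)\ \ge\ \dim W_\alpha+\dim\Lambda-\dim V.
\]
Therefore $W_\alpha$ has codimension at least $\rk(f)$ in $V$. \qed

\subsection{Proof of Theorem \ref{thm:general}: Step 1}

From now on $S_\nu$ and $V$ denote the corresponding free $A$-modules.
Let $N$ be the rank of $V$, and put
\[
 \ell=\sigma-M'-m+1.
\]
Since $U$ contains the generic point, $\sigma\le n\le N$. Since
$M\ge M'+m$, we have
\begin{equation}
 \label{eq:ell}
 Md^i<\ell\le N.
\end{equation}

\begin{lemma}
 \label{lem:linear}
 There is a linear map $c:A^\ell\to V$ with the following property. For
 every $\fp\in U$, every extension field $\kappa$ of $\kappa(\fp)$ and
 every nonzero $t\in\kappa^\ell$, the element
 $c(t)\in V\otimes_A\kappa$ is free.
\end{lemma}

\begin{proof}
 Let $B\subset\PP^{N-1}_U$ be the closed set of elements which are not
 free. By Proposition \ref{prop:codim} its fibers have dimension at most
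 $N-\sigma+M'-2$. By (A1),
 \[
  \dim B\le N-\sigma+M'-2+m=N-\ell-1.
 \]
 Choose a basis of $V$, and use it to identify $V$ with the module of
 polynomials of degree less than $N$ in an auxiliary variable $T$. For
 $\lambda\in A$, let $H_\lambda\subset\PP^{N-1}_U$ be the hyperplane of
 polynomials which vanish at $\lambda$.

 Any finite set of points $\xi\in\PP^{N-1}_U$ is avoided by some
 $H_\lambda$. Indeed, $\xi$ is represented by a nonzero polynomial over
 $\kappa(\xi)$, and lies over a prime $\fp_\xi$ which does not contain
 $\fa$. By prime avoidance there is $a\in\fa$ outside all the $\fp_\xi$.
 Since $1-a^\nu$ is a unit for $\nu\ge1$, the powers of $a$ are distinct
 modulo each $\fp_\xi$. So for large $\nu$ the element $\lambda=a^\nu$
 is a root of none of our polynomials.

 We apply this to the generic points of $B$, then to those of
 $B\cap H_{\lambda_1}$, and so on. The dimension drops at each step
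 until the intersection is empty. We obtain
 $\lambda_1,\dots,\lambda_{N-\ell}\in A$ with
 \[
  B\cap H_{\lambda_1}\cap\dots\cap H_{\lambda_{N-\ell}}=\emptyset.
 \]
 Put
 \[
  c(t)=(t_1+t_2T+\dots+t_\ell T^{\ell-1})
  \prod_{\nu=1}^{N-\ell}(T-\lambda_\nu).
 \]
 Over any field, $c(t)$ is nonzero for $t\ne0$ and lies on all the
 hyperplanes. Hence it does not lie on $B$.
\end{proof}

We regard $c$ as an $n$-tuple $c(t;u)$ of polynomials over $A$ of
bidegree $(1,e)$ in the variables $t=(t_1,\dots,t_\ell)$ and
$u=(u_0,\dots,u_m)$.

\begin{lemma}
 \label{lem:nullstellensatz}
 There is an integer $s\ge d-1$ such that, for all $a\in\fa^s$ and all
 monomials $t^\rho u^\gamma$ of bidegree $(s,D)$, we can write
 \[
  a\,t^\rho u^\gamma=\sum_{b=1}^n h_b(t;u)\,\partial_bf(c(t;u))
 \]
 with $h_b\in A[t,u]$ of bidegree $(s-d+1,e')$.
\end{lemma}

\begin{proof}
 The matrix of $\mu_{c(t)}$ has $M'$ rows, and its entries are forms of
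 degree $d-1$ in $t$. By Lemma \ref{lem:linear}, a prime of $A[t]$ which
 contains all its $M'\times M'$ minors contains $\fa$ or
 $(t_1,\dots,t_\ell)$. As $\fa$ is finitely generated, the ideal of
 minors contains $\fa^s(t_1,\dots,t_\ell)^s$ for some $s\ge(d-1)M'$.
 Thus $at^\rho$ is a linear combination of minors, with coefficients
 which we may take homogeneous of degree $s-(d-1)M'$. For each minor
 $\Delta$, Cramer's rule expresses $\Delta u^\gamma$ as the image under
 $\mu_{c(t)}$ of an $n$-tuple of bidegree $((d-1)(M'-1),e')$. We combine
 the two expressions.
\end{proof}

The integer $s$ is now fixed. It does not depend on any of the choices
made below.

\subsection{Proof of Theorem \ref{thm:general}: Step 2}

For $x\in A^n$ let $\fd(x)$ be the ideal
$(\partial_1f(x),\dots,\partial_nf(x))$.

\begin{proposition}
 \label{prop:approx}
 There are a nonzero finitely generated ideal $\fb$ of $A$ and a vector
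 $x$ with entries in $\fb$ such that
 \begin{equation}
  \label{eq:approx}
  f(x)\in\fa^{2s+1}\fb^d,\qquad \fa^s\fb^d\subset\fb\,\fd(x).
 \end{equation}
\end{proposition}

\begin{proof}
 Write
 \[
  f(c(t;u))=\sum_{|\gamma|=ed}F_\gamma(t)\,u^\gamma.
 \]
 The $F_\gamma$ are $M$ forms of degree $d$ in $\ell$ variables. By (A2)
 there are forms $F'_\gamma$ of degree $d$ over $A_0$ congruent to them
 modulo $\fa^{2s+1}$. By (A2) and \eqref{eq:ell} the $F'_\gamma$ have a
 nontrivial common zero $\tau$, which we may take in $A_0^\ell$ after
 clearing denominators. Let $J\ne0$ be the ideal of $A$ generated by the
 entries of $\tau$. Then
 \begin{equation}
  \label{eq:F}
  F_\gamma(\tau)=(F_\gamma-F'_\gamma)(\tau)\in\fa^{2s+1}J^d.
 \end{equation}

 Take $w_0,\nu_0$ and $y_0,\dots,y_m$ as in (A3). Choose $q\ge1$ so that
 $w=qw_0$ is at least $\nu_0$ and at least $s$. Put
 \[
  v=(y_0^q,\dots,y_m^q),
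 \]
 and let $I\subset J^w$ be the ideal generated by the entries of $v$.
 We first show that
 \begin{equation}
  \label{eq:red}
  J^\nu\subset IJ^{\nu-w}\qquad(\nu\ge(m+2)w).
 \end{equation}
 Let $h=(m+1)(q-1)+1$. For $\nu$ in this range,
 $\nu-(h-1)w_0\ge w\ge\nu_0$. So we may apply (A3) $h$ times, and we get
 \[
  J^\nu=(y_0,\dots,y_m)^hJ^{\nu-hw_0}.
 \]
 Every monomial of degree $h$ in $y_0,\dots,y_m$ is divisible by some
 $y_l^q$. This proves \eqref{eq:red}.

 Now put
 \[
  x=c(\tau;v),\qquad \fb=J^{ew+1}.
 \]
 The entries of $x$ lie in $JI^e\subset\fb$. By \eqref{eq:F},
 \[
  f(x)\in\fa^{2s+1}J^dI^{ed}\subset\fa^{2s+1}\fb^d.
 \]
 For the second assertion we apply \eqref{eq:red} $D$ times to
 $\fb^d=J^{edw+d}$. This is allowed, since the smallest exponent to which
 it is applied is
 \[
  edw+d-(D-1)w=(m+2)w+d.
 \]
 The result is
 \[
  \fb^d\subset I^DJ^{(m+1)w+d}.
 \]
 On the other hand, substituting $(\tau,v)$ for $(t,u)$ in
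 Lemma \ref{lem:nullstellensatz} gives
 \[
  \fa^sJ^sI^D\subset J^{s-d+1}I^{e'}\fd(x).
 \]
 Since $(m+1)w+d\ge s$ and $e=e'+m+1$, we conclude that
 \[
  \fa^s\fb^d\subset J^{(m+1)w+1}I^{e'}\fd(x)
  \subset J^{ew+1}\fd(x)=\fb\,\fd(x).\qedhere
 \]
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}: Step 3}

It remains to prove the next lemma. It is a homogeneous version of the
Newton iteration used by Tougeron \cite{To} and Elkik \cite{El}.

\begin{lemma}
 Let $\fb$ and $x$ be as in Proposition \ref{prop:approx}. There is
 $x'\equiv x \pmod{\fa^{s+1}\fb}$ with $f(x')=0$ and $\fd(x')\ne0$.
\end{lemma}

\begin{proof}
 Starting from $x^{(0)}=x$, we construct vectors $x^{(\nu)}$ such that
 \[
  x^{(\nu)}\equiv x \pmod{\fa^{s+1}\fb},\qquad
  f(x^{(\nu)})\in\fa^{2s+1+\nu}\fb^d.
 \]
 Suppose that $x^{(\nu)}$ is given. By \eqref{eq:approx} we have
 $f(x^{(\nu)})\in\fa^{s+1+\nu}\fb\,\fd(x)$. So there is a vector
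 $\delta^{(\nu)}$ with entries in $\fa^{s+1+\nu}\fb$ such that
 \[
  f(x^{(\nu)})+\sum_a\partial_af(x)\,\delta^{(\nu)}_a=0.
 \]
 Put $x^{(\nu+1)}=x^{(\nu)}+\delta^{(\nu)}$. All the vectors have entries
 in $\fb$ and $f$ is homogeneous, so Taylor's formula gives
 \[
  f(x^{(\nu+1)})\equiv
  \sum_a\big(\partial_af(x^{(\nu)})-\partial_af(x)\big)\delta^{(\nu)}_a
  \pmod{\fa^{2(s+1+\nu)}\fb^d}.
 \]
 The differences in parentheses lie in $\fa^{s+1}\fb^{d-1}$. Hence
 $f(x^{(\nu+1)})\in\fa^{2s+2+\nu}\fb^d$, as required.

 Fix finitely many generators of $\fb$, and write the entries of
 $\delta^{(\nu)}$ as combinations of them with coefficients in
 $\fa^{s+1+\nu}$. The series of coefficients converge in $\fa^{s+1}$.
 Thus $x^{(\nu)}$ converges to a vector
 $x'\equiv x\pmod{\fa^{s+1}\fb}$, and $f(x')=0$.

 If $\fd(x')=0$, then $\fd(x)\subset\fa^{s+1}\fb^{d-1}$, and
 \eqref{eq:approx} gives $\fa^s\fb^d\subset\fa\cdot\fa^s\fb^d$. By
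 Nakayama's lemma $\fa^s\fb^d=0$. This is impossible in a domain, since
 $\fa$ and $\fb$ are nonzero.
\end{proof}

\section{Power series rings}

We return to $A=k[[z_1,\dots,z_r]]$, with maximal ideal $\fm$, and take
$e$ as in Theorem \ref{thm:main}. Since $k((z_1))$ is $C_{j+1}$,
Theorem \ref{thm:main} is the case $b=1$, $i_0=j+1$ of the following
statement.

\begin{theorem}
 \label{thm:b}
 Let $1\le b<r$ and suppose that $k((z_1,\dots,z_b))$ is $C_{i_0}$. Let
 $f$ be a form of degree $d\ge2$ over $A$ such that
 \[
  \rk_\fp(f)\ge\binom{ed+r-1}{r-1}(d^{\,i_0+r-b}+1)
 \]
 for every prime $\fp$ with $\dim A/\fp>b$. Then $f$ has a nontrivial
 zero in $A^n$.
\end{theorem}

The primes at which the inequality fails form a closed set. Add the
closed point to this set, and let $\fa\subset\fm$ be its ideal. Then
$\dim A/\fa\le b<r$, so $\fa\ne0$. The ring $A$ is complete with respect
to $\fa$, as it is with respect to every proper ideal. We prove
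Theorem \ref{thm:b} by checking the conditions of
Theorem \ref{thm:general} with $m=r-1$ and $i=i_0+r-b$.

\subsection{Conditions on dimensions}

The scheme $U$ is open in $\Spec A\setminus\{\fm\}$, which has dimension
$r-1$. This is (A1).

Condition (A3) is trivial for $J=A$. For $J\subset\fm$, the ring
$\bigoplus_\nu J^\nu/\fm J^\nu$ is a quotient of
$\bigoplus_\nu J^\nu/J^{\nu+1}$, which has dimension $r$. So its $\Proj$
has dimension at most $r-1$, and (A3) follows from
Lemma \ref{lem:reduction} with $R_0=A$ and $\fn=\fm$.

\subsection{The dense subring}

We can choose the regular system of parameters $z_1,\dots,z_r$ so that
$A/(\fa,z_1,\dots,z_b)$ has finite length. Indeed, for $l\le b$, prime
avoidance gives an element $z_l\in\fm$ which lies neither in
$\fm^2+(z_1,\dots,z_{l-1})$ nor in any minimal prime of
$(\fa,z_1,\dots,z_{l-1})$ other than $\fm$. We then extend
$z_1,\dots,z_b$ to a regular system of parameters.

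Put $A'=k[[z_1,\dots,z_b]]$ and $A_0=A'[z_{b+1},\dots,z_r]$. For each
$\nu$, the ring $A/(\fa^\nu,z_1,\dots,z_b)$ is spanned over $k$ by
finitely many monomials. By completeness the same monomials generate
$A/\fa^\nu$ as an $A'$-module. Hence $A_0$ is $\fa$-adically dense. Its
fraction field has transcendence degree $r-b$ over
$k((z_1,\dots,z_b))$, so it is $C_{i_0+r-b}$. This is (A2), and
Theorem \ref{thm:b} is proved. \qed

\subsection{Proof of Corollary \ref{cor:main}}

Let $\fp$ be a prime with $\dim A/\fp\ge2$. It is not in the image of the
singular locus, because this image is closed of dimension at most one.
So the cone $\partial_1f=\dots=\partial_nf=0$ in $\Aff^n_{\kappa(\fp)}$
meets the zero locus of the $r+1$ forms
$f,\partial f/\partial z_1,\dots,\partial f/\partial z_r$ only at the
origin. Its dimension is therefore at most $r+1$, and
$\rk_\fp(f)\ge n-r-1\ge\sigma$. \qed

\section{A remark on the hypotheses}

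For $b=r-1$, Theorem \ref{thm:b} involves only the rank of $f$ over $K$.
Thus any $C_i$ property of $k((z_1,\dots,z_{r-1}))$ implies a polynomial
bound for all smooth hypersurfaces over $k((z_1,\dots,z_r))$. We cannot
turn this into an induction on $r$, because the hypothesis concerns
singular forms as well.

In the other direction, the assumption of Corollary \ref{cor:main} does
not allow a bound smaller than the one of Tsen and Lang.

\begin{proposition}
 \label{prop:lower}
 Let $k$ be algebraically closed of characteristic zero. There is a form
 of degree $d$ in $d^r$ variables over $A$ which has no nontrivial zero,
 and whose singular locus lies over the closed point.
\end{proposition}

\begin{proof}
 We start from the usual example
 \[
  g=\sum_{\gamma\in\{0,\dots,d-1\}^r}z^\gamma x_\gamma^d.
 \]
 Let $v$ be a monomial valuation on $A$ whose weights $v(z_l)\in[1,2]$
 are linearly independent over $\mathbb{Q}$. For a nonzero vector $x$,
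 the nonzero terms of $g(x)$ have distinct values. Hence
 \[
  v(g(x))\le d\min_\gamma v(x_\gamma)+2r(d-1).
 \]
 It follows that $g+h$ has no nontrivial zero whenever $h$ is a form of
 degree $d$ with coefficients in $\fm^{2rd}$.

 The linear system spanned by $g$ and the products of the $z_l^{2rd}$
 with the monomials of degree $d$ in $x$ has no base point on
 $(\Aff^r_k\setminus\{0\})\times\PP^{d^r-1}$. By Bertini's theorem a
 general member $g+h$ is smooth there. This is the required form.
\end{proof}

\section{Application: hypersurfaces over affinoid spaces}

Let $F$ be a $C_j$ field which is complete for a nontrivial
non-archimedean absolute value. For example, we may take
$F=\mathbb{C}_p$ and $j=0$. Let $S=\Sp R$ be a connected smooth affinoid
space of dimension $r$ over $F$. Let $X\subset\PP^{n-1}\times S$ be
defined by a nonzero form $f$ of degree $d\ge2$ over $R$. Put $e=r+1$ if
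$F$ has characteristic zero, and $e=(r+1)(d-1)$ otherwise.

\begin{theorem}
 \label{thm:affinoid}
 If $X$ is smooth over $F$ and
 \[
  n>\binom{ed+r}{r}(d^{\,r+j}+1)+r,
 \]
 then $f$ has a nontrivial zero in $R^n$. In other words, $X\to S$ has a
 meromorphic section.
\end{theorem}

The morphism $X\to S$ need not be smooth, and the residue characteristic
is arbitrary. Over $\mathbb{C}_p$ the bound has degree $2r$ in $d$.

\begin{proof}
 Let $O$ be the valuation ring of $F$, $\fm_O$ its maximal ideal, and
 $0\ne\pi\in\fm_O$. We use Elkik's algebraization theorem: a smooth
 affinoid algebra is isomorphic to $\widehat{A}_1[1/\pi]$, where
 $\widehat{A}_1$ is the $\pi$-adic completion of a finitely presented
 $O$-algebra $A_1$. See \cite[Th\'eor\`eme 7]{El}, and
 \cite[Section 3.1]{Te} for valuations which are not discrete.

 The ring $R$ is a domain. Let $A$ and $A_0$ be the images of
 $\widehat{A}_1$ and $A_1$ in $R$, and let $\fa=\pi A$. Then $A$ is an
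 open bounded subring of $R$, so it is $\fa$-adically complete. After
 multiplying $f$ by a power of $\pi$, we may assume that its coefficients
 lie in $A$. We apply Theorem \ref{thm:general} with $m=r$ and $i=r+j$.

 Condition (A1) holds because $U=\Spec R$. All residue characteristics of
 $U$ are equal to the characteristic of $F$.

 The subring $A_0$ is dense in $A$. The space $S$ is an affinoid domain
 in the analytification of $\Spec A_1[1/\pi]$, so this scheme has
 dimension $r$ at the image of any point of $S$. The integral closed
 subscheme $\Spec A_0[1/\pi]$ contains these points. Hence the fraction
 field $K_0$ of $A_0$ has transcendence degree at most $r$ over $F$. This
 gives (A2).

 For (A3), let $J_0\ne0$ be a finitely generated ideal of $A_0$. The
 scheme $Y=\Proj\bigoplus_\nu J_0^\nu$ is integral and of finite type
 over $O$, with function field $K_0$. Let $\eta$ be a point of its special
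 fiber. Elements of $O_{Y,\eta}$ whose residues are algebraically
 independent over $O/\fm_O$ are algebraically independent over $F$,
 because a nonzero relation can be scaled to have coefficients in $O$,
 not all in $\fm_O$. So the special fiber has dimension at most $r$.
 Now (A3) follows from Lemma \ref{lem:reduction} with $R_0=A_0$ and
 $\fn=\fm_OA_0$. Here $\fn A$ lies in the Jacobson radical, since its
 elements are topologically nilpotent.

 Finally we estimate the rank. Near a point of $S$ choose \'etale
 coordinates $z_1,\dots,z_r$. As $X$ is a smooth hypersurface, $f$ and its
 derivatives in $x$ and $z$ have no common projective zero over this
 point. The argument for Corollary \ref{cor:main} gives
 $\rk_\fp(f)\ge n-r-1$ for every maximal ideal $\fp$ of $R$. By
 semicontinuity the same inequality holds for every prime of $R$.
\end{proof}

\appendix

\section{Reductions of ideals}

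For noetherian local rings the next lemma belongs to the theory of
Northcott and Rees \cite{NR}. We include the proof because the rings in
Theorem \ref{thm:affinoid} need not be noetherian.

\begin{lemma}
 \label{lem:reduction}
 Let $R_0\to A$ be a ring homomorphism. Let $\fn$ be an ideal of $R_0$
 such that $R_0/\fn$ is noetherian and $\fn A$ lies in the Jacobson
 radical of $A$. Let $J_0$ be a finitely generated ideal of $R_0$, and put
 \[
  G=\bigoplus_{\nu\ge0}J_0^\nu/\fn J_0^\nu,\qquad J=J_0A.
 \]
 If $\dim\Proj G\le m$, there are $w_0\ge1$ and
 $y_0,\dots,y_m\in J^{w_0}$ such that
 $J^\nu=(y_0,\dots,y_m)J^{\nu-w_0}$ for all large $\nu$.
\end{lemma}

\begin{proof}
 The ring $G$ is noetherian, and is generated over $R_0/\fn$ by finitely
 many elements of degree one. By homogeneous prime avoidance, any finite
 subset of $\Proj G$ is avoided by the zero locus of a homogeneous
 element of positive degree. Applying this successively to generic
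 points, we find $m+1$ such elements with no common zero on $\Proj G$.
 After passing to powers they have the same degree $w_0$. Lift them to
 $y_0,\dots,y_m\in J_0^{w_0}$. The quotient of $G$ by these elements
 vanishes in large degrees, so for large $\nu$ we have
 \[
  J^\nu=(y_0,\dots,y_m)J^{\nu-w_0}+\fn J^\nu.
 \]
 Since $J^\nu$ is finitely generated, Nakayama's lemma applies.
\end{proof}

\end{document}
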